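\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{DEF}[TEO]{Definition}

\newcommand\Oh{{\mathcal O}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sL{{\mathcal L}}
\newcommand\sN{{\mathcal N}}
\newcommand\om{\omega}
\newcommand\Ga{\Gamma}
\newcommand\mm{{\mathfrak m}}
\newcommand\Ka{\mathbb K}
\newcommand\proj{\mathbb P}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}

\begin{document}

\title{On Noether's theorem for \\ numerically connected curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a projective curve on a smooth algebraic surface, with any number of components and any multiplicities. We give a short proof, valid in every characteristic, that the canonical ring of $C$ is generated in degree $1$ when $C$ is numerically $3$-connected, not honestly hyperelliptic and of genus at least $3$. The theorem is due to Franciosi for even $4$-connected curves and to Franciosi and Tenni in general. Our argument needs only Serre duality, Riemann--Roch and the very ampleness of $\om_C$.

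\medskip\noindent
{\bf Keywords:} algebraic curve, canonical ring, Noether's theorem, numerical connectedness.

\medskip\noindent
{\bf Mathematics Subject Classification (2020)} 14H20, 14C20, 14H51
\end{abstract}

\section{Introduction}

Let $C$ be a projective curve on a smooth algebraic surface $S$, not assumed reduced or irreducible, with dualizing sheaf $\om_C$. This note concerns the generators of the canonical ring
$$R(C,\om_C)=\bigoplus_{k\geq 0}H^0(C,\om_C^{\otimes k}).$$
For a smooth nonhyperelliptic curve, Max Noether's theorem says that generators of degree $1$ suffice. Surface theory calls for the same statement on arbitrary divisors. The relative canonical algebra of a fibration depends on all the fibres, and the canonical system of a surface of general type need not have a smooth member (see \cite{Fr11}, \cite{Kon}).

Recall that $C$ is {\em $m$-connected} if $A\cdot B\geq m$ whenever $C=A+B$ with $A,B$ effective and nonzero. It is {\em honestly hyperelliptic} if it admits a finite morphism of degree $2$ to $\proj^1$, and {\em even} if $\om_C$ has even degree on each component.

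Franciosi \cite[Thm.~1.1]{Fr11} extended Noether's theorem to even $4$-connected curves. His proof combines Koszul cohomology, the results of \cite{Fr04} on general invertible sheaves, and a case by case study of the decompositions of $C$. Franciosi and Tenni \cite[Thm.~3.3]{FT} then showed that $3$-connectedness is enough. They quote \cite{Fr04} and \cite{Kon} for the degrees $k\geq 3$. They deduce the case $k=2$ from a Clifford theorem for nonreduced curves, including its equality case, which is the main result of their separate paper \cite{FTc}.

We give a direct proof of this stronger statement.

\begin{TEO}\label{main}
Suppose that the curve $C\subset S$ is $3$-connected, is not honestly hyperelliptic and has $p_a(C)\geq 3$. Then $H^0(C,\om_C)$ generates $R(C,\om_C)$.
\end{TEO}

A $4$-connected curve is $3$-connected, so this contains \cite[Thm.~1.1]{Fr11}.

Apart from duality and Riemann--Roch, the only result we quote is Theorem~\ref{embedding}, of Catanese, Franciosi, Hulek and Reid, which gives the very ampleness of $\om_C$. Both earlier proofs start from it too. Very ampleness alone does not imply generation in degree $1$ (see \cite[Example~3.4]{FT}).

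Following Green and Lazarsfeld (\cite{GL}, \cite[Exercise~3.5]{Laz}), we reduce the case $k=2$ to splitting an extension $0\to\Oh_C\to\sE\to\om_C\to 0$ which is exact on global sections, and we look at the sections of $\sE$ vanishing at a point. They conclude, for smooth curves, by Clifford's theorem. Our contribution is to replace Clifford's theorem with two elementary facts:
\begin{enumerate}
\item[$\bullet$] since $\om_C$ is very ample, the extension splits on some reduced component of $C$;
\item[$\bullet$] since $C$ is $3$-connected, a splitting on one component forces a splitting on $C$.
\end{enumerate}
For the second we use the alternating pairing given by wedge products of sections of $\sE$. This is a Koszul cocycle in the sense of Green \cite{Gr}, and Reider \cite{Re} has used it to recover Noether's theorem for smooth complex curves. Passing to a minimal subcurve which supports such a pairing is in the spirit of automatic adjunction \cite[Lemma~2.4]{CFHR}.

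In \S2 we fix notation and prove two standard lemmas; in \S3 we study the alternating pairings; in \S4 we find a component on which the extension splits; in \S5 we deduce Theorem~\ref{main}.

\section{Notation and background results}

\subsection{Notation}

The ground field $\Ka$ is algebraically closed, of any characteristic. A curve on $S$ is a nonzero effective divisor $C=\sum n_i\Ga_i$ with projective support. Its {\em components} are the reduced irreducible curves $\Ga_i$, and its {\em subcurves} are the divisors $0<B\leq C$. Points are closed points, $\mm_p\subset\Oh_C$ is the ideal sheaf of $p$, and $\sF_{|p}$ is the fibre of a sheaf $\sF$ at $p$.

A curve on $S$ has no embedded points. Hence a section of an invertible sheaf which vanishes identically on no component is a nonzerodivisor.

For a decomposition $C=A+B$, adjunction gives
\begin{equation}\label{adj}
0\to\om_B\to\om_C\to{\om_C}_{|A}\to 0,\qquad p_a(C)=p_a(A)+p_a(B)+A\cdot B-1 .
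\end{equation}
We thus regard $H^0(\om_B)$ as the space of sections of $\om_C$ vanishing on $A$. By duality, $h^0(\om_B)=p_a(B)-1+h^0(\Oh_B)$.

\subsection{Numerically connected curves}

\begin{TEO}[{\cite[Thms.~3.3, 3.6]{CFHR}}]\label{embedding}
If $C$ is $3$-connected and not honestly hyperelliptic, then $H^0(\Oh_C)=\Ka$ and $\om_C$ is very ample.
\end{TEO}

From now on $C$ satisfies the hypotheses of Theorem~\ref{main}, and we put
$$W=H^0(C,\om_C),\qquad g=\dim W=p_a(C).$$
The next bound is a weak form of one in \cite[\S2.2]{FTc}, which refines \cite[Lemma~1.4]{KM}. We prove it by Ramanujam's classical argument.

\begin{LEM}\label{bound}
Every proper subcurve $A\subset C$ satisfies $h^0(\Oh_A)\leq A\cdot(C-A)-2$.
\end{LEM}
{\bf Proof.} Write $c(A)=A\cdot(C-A)\geq 3$ and use induction on $A$. The claim is clear if $h^0(\Oh_A)=1$. Otherwise some nonzero $f\in H^0(\Oh_A)$ vanishes on a component. Write $A=A_1+A_2$, with $A_1$ a maximal subcurve on which $f$ vanishes. As a section of $\Oh_{A_2}(-A_1)$, $f$ vanishes on no component of $A_2$. It therefore gives an inclusion $\Oh_{A_2}\hookrightarrow\Oh_{A_2}(-A_1)$ of finite colength $d=-A_1\cdot A_2\geq 0$. From $0\to\Oh_{A_2}(-A_1)\to\Oh_A\to\Oh_{A_1}\to 0$ we get
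$$h^0(\Oh_A)\leq h^0(\Oh_{A_1})+h^0(\Oh_{A_2})+d\leq c(A_1)+c(A_2)-4+d=c(A)-4-d ,$$
which is less than $c(A)-2$. \hfill$\Box$

\subsection{Sections of locally free sheaves}

\begin{LEM}\label{sections}
Let $X$ be an open subscheme of a curve, $\sF$ a locally free sheaf on $X$, and $U\subseteq H^0(X,\sF)$ a finite dimensional subspace.
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item Assume that $\sF$ has rank $2$, and let $\pi\colon\sF\to\sL$ be a map to an invertible sheaf such that $\pi(U)$ generates $\sL$. If $s\wedge t=0$ for all $s,t\in U$, then $\pi$ splits.
\item Assume that the evaluation $U\to\sF_{|q}$ is nonzero for all $q\in X$, and has rank $\geq 2$ for all but finitely many $q$. Then a general $s\in U$ has no zeros.
\end{enumerate}
\end{LEM}
{\bf Proof.} (i) Near any point, choose $t\in U$ such that $\pi(t)$ generates $\sL$. There $t$ is part of a frame of $\sF$, so every $s\in U$ is a multiple of $t$. Thus the subsheaf generated by $U$ maps isomorphically onto $\sL$.

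(ii) The pairs $(s,q)$ with $s(q)=0$ and with evaluation of rank $\geq 2$ at $q$ form a set of dimension at most $(\dim U-2)+1$, which cannot dominate $U$. Each of the finitely many other points excludes a proper subspace of $U$. \hfill$\Box$

\section{Alternating pairings on a 3-connected curve}

\begin{DEF}
A {\em bracket} is an alternating bilinear map $[\ ,\ ]\colon W\times W\to W$ such that
\begin{equation}\label{cocycle}
[x,y]\,z+[y,z]\,x+[z,x]\,y=0\quad\mbox{in } H^0(\om_C^{\otimes 2}),\qquad\mbox{for all } x,y,z\in W.
\end{equation}
\end{DEF}

If the values of a bracket lie in $H^0(\om_B)$, then (\ref{cocycle}) is an identity between sections of the $\Oh_B$-module $\om_B\otimes\om_C\subseteq\om_C^{\otimes 2}$. Multiplying the bracket by an element of $H^0(\Oh_B)$ therefore gives another bracket.

\begin{PROP}\label{bracket}
If all the values of a bracket vanish on one and the same component of $C$, then the bracket is zero.
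\end{PROP}
{\bf Proof.} Otherwise there is a proper subcurve $B\subset C$ such that some nonzero bracket takes its values in $H^0(\om_B)$. Choose $B$ minimal with this property, fix such a bracket, and let $A=C-B$. We view its values as sections of the invertible sheaf $\om_B$ on $B$.

\medskip\noindent
{\bf Step 1:} {\em The values generate $\om_B$ outside a finite set, and $h^0(\Oh_B)=1$.}

A section of $\om_B$ vanishing on a component $\Ga$ of $B$ belongs to $H^0(\om_{B-\Ga})$, or is zero if $B=\Ga$. So the first claim follows from minimality. Now let $f\in H^0(\Oh_B)$, and let $\lambda\in\Ka$ be its value on some component. By minimality again, the bracket $(f-\lambda)[\ ,\ ]$ is zero. Hence $f-\lambda$ is zero outside a finite set, and $f=\lambda$.

\medskip\noindent
{\bf Step 2:} {\em For general $x\in W$, the kernel of $[x,\ ]\colon W\to H^0(\om_B)$ lies in $\Ka x+H^0(\om_A)$.}

Consider on $B$ the sections $(x,[x,\ ])$, for $x\in W$, of the sheaf ${\om_C}_{|B}\oplus(W^{\vee}\otimes\om_B)$. Their evaluation is nonzero at every point, since $|\om_C|$ has no base points. By Step~1 it has rank $\geq 2$ outside a finite set, since a nonzero alternating form has rank $\geq 2$. So for general $x$, Lemma~\ref{sections}(ii) shows that at each point of $B$ either $x$ generates $\om_C$, or some $[x,z]$ generates $\om_B$. Moreover a general $x$ is a nonzerodivisor on $B$.

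If $[x,y]=0$, then (\ref{cocycle}) reads
$$[x,z]\,y=[y,z]\,x\quad\mbox{in } H^0(B,\om_B\otimes\om_C),\qquad\mbox{for all } z\in W .$$
Under either alternative, $y=hx$ locally on $B$ for a regular function $h$. This $h$ is unique, hence global on $B$, hence constant by Step~1. Then $y-hx$ vanishes on $B$, that is, it lies in $H^0(\om_A)$.

\medskip
Counting dimensions and using Step~1, Lemma~\ref{bound} and (\ref{adj}), we obtain
\begin{align*}
g\leq 1+h^0(\om_A)+h^0(\om_B)&=p_a(A)+p_a(B)+h^0(\Oh_A)\\
&\leq p_a(A)+p_a(B)+A\cdot B-2=g-1,
\end{align*}
a contradiction. \hfill$\Box$

\section{Extensions of the canonical sheaf}

\begin{PROP}\label{component}
Let $0\to\Oh_C\to\sE\stackrel{\pi}{\to}\om_C\to 0$ be an extension such that $H^0(\sE)\to W$ is onto. Then its restriction to some component of $C$ splits.
\end{PROP}
{\bf Proof.} Let $V=H^0(\sE)$, a space of dimension $g+1$, and let $e\in V$ be the image of $1\in H^0(\Oh_C)$. Denote by $V_p\subset V$ the sections vanishing at a point $p$, and identify $\bigwedge^2\sE$ with $\om_C$. Assume that the extension splits on no component, and fix a component $\Ga$.

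\medskip\noindent
{\bf Step 1:} {\em The zero scheme of a section $s\in V$ is never a single reduced point $p$.}

Suppose it is. The map $v\mapsto s\wedge v$ sends $V$ to $H^0(\mm_p\om_C)$, which has dimension $g-1$. So its kernel has dimension $\geq 2$.

On the other hand, if $s\wedge v=0$, then $v=hs$ on $C\setminus\{p\}$ for a regular function $h$. The two local coordinates of $s$ generate $\mm_p$, so multiplication by $h$ defines an element of
$$\Hom(\mm_p,\Oh_C)\cong H^1(\mm_p\om_C)^{\vee}\cong H^1(\om_C)^{\vee}\cong\Ka .$$
Here the second isomorphism holds because $p$ is not a base point of $|\om_C|$. Thus $h$ is constant and the kernel is $\Ka s$, a contradiction.

\medskip\noindent
{\bf Step 2:} {\em If $p\in\Ga$ is a smooth point of $C_{\rm red}$, then no $s\in V_p$ has local coordinates generating the maximal ideal at $p$.}

Correcting a lift by a multiple of $e$, we see that $\pi(V_p)=H^0(\mm_p\om_C)$. By very ampleness this space generates $\mm_p\om_C$. In particular $V_p\to\sE_{|q}$ is nonzero for all $q\neq p$.

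Let $\Delta$ be any component. Put $\sN=\Oh_\Ga(-p)$ if $\Delta=\Ga$, and $\sN=\Oh_\Delta$ otherwise. Then $V_p$ restricts to a space of sections of $\sE\otimes\sN$ whose images generate $\om_C\otimes\sN$. Since $\pi$ does not split on $\Delta$, Lemma~\ref{sections}(i) shows that two of them have nonzero wedge product. So $V_p\to\sE_{|q}$ has rank $2$ for all but finitely many $q\in C$. By Lemma~\ref{sections}(ii), a general $s\in V_p$ has no zeros on $C\setminus\{p\}$.

Having coordinates that generate the maximal ideal at $p$ is an open condition on $V_p$. If some section satisfied it, the general one would contradict Step~1.

\medskip\noindent
{\bf Step 3:} {\em The derivatives of the sections define a splitting on $\Ga$.}

For $t\in V$, let $Y$ be the open subset of $C$ where $\pi(t)$ generates $\om_C$. These sets cover $C$; fix one that meets $\Ga$. On $Y$ the sections $e,t$ form a frame, and we write
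$$s=a_s\,e+b_s\,t\qquad(s\in V).$$
Let $q\in\Ga\cap Y$. Since $b_s=\pi(s)/\pi(t)$ and $\om_C$ is very ample, the differentials $db_s(q)$ fill up $\mm_q/\mm_q^2$. The section $s-a_s(q)e-b_s(q)t$ lies in $V_q$, and its coordinates have the same differentials as those of $s$. So by Step~2 and Nakayama's lemma, at a smooth point $q$ of $C_{\rm red}$ the pair $da_s(q),db_s(q)$ never spans $\mm_q/\mm_q^2$.

This is impossible if $\dim\mm_q/\mm_q^2=1$. Hence $\Ga$ is a multiple component of $C$, and ${\Omega^1_C}_{|\Ga}={\Omega^1_S}_{|\Ga}$ is locally free of rank $2$. Regarding $da_s$ and $db_s$ as sections of this sheaf, we have
$$da_s\wedge db_s=0\qquad\mbox{for all } s\in V$$
at a general point of $\Ga\cap Y$, and therefore at every point $q$ of $\Ga\cap Y$.

If $db_s(q)=0$, this identity applied to $s+s'$ gives $da_s(q)\wedge db_{s'}(q)=0$ for all $s'\in V$, so $da_s(q)=0$. Thus $db_s(q)\mapsto da_s(q)$ is a well defined endomorphism of $\mm_q/\mm_q^2$. It preserves every line, so it is a scalar $f(q)$:
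$$da_s(q)=f(q)\,db_s(q)\qquad\mbox{for all } s\in V.$$
The function $f$ is regular on $\Ga\cap Y$, because near each point some $db_s$ has no zeros. Hence $fe+t$ spans a line subbundle of $\sE_{|\Ga\cap Y}$ complementary to $e$.

This subbundle does not depend on $t$. Indeed the class of a section $s\in V_q$ in $\mm_q\sE/\mm_q^2\sE=(\mm_q/\mm_q^2)\otimes\sE_{|q}$ is
$$db_s(q)\otimes\bigl(f(q)e(q)+t(q)\bigr),$$
and these classes, which are not all zero, determine its fibre at $q$. As $\Ga$ is reduced, the subbundles glue and split the extension on $\Ga$, contrary to our assumption. \hfill$\Box$

\section{The canonical ring of a 3-connected curve}

{\bf Proof of Theorem \ref{main}.} Since $H^0(\Oh_C)=\Ka$, it is enough to show that
$$\mu_k\colon W\otimes H^0(\om_C^{\otimes(k-1)})\longrightarrow H^0(\om_C^{\otimes k})$$
is onto for every $k\geq 2$. By Serre duality the transpose of $\mu_k$ is the cup product map
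$$\Ext^1(\om_C,\om_C^{\otimes(2-k)})=H^1(\om_C^{\otimes(1-k)})\longrightarrow\Hom\bigl(W,H^1(\om_C^{\otimes(2-k)})\bigr),$$
which sends an extension
$$0\to\om_C^{\otimes(2-k)}\to\sE\stackrel{\pi}{\to}\om_C\to 0$$
to its connecting homomorphism. So we assume that $H^0(\sE)\to W$ is onto, and we have to split $\pi$. By Lemma~\ref{sections}(i) it suffices to find a subspace $U\subseteq H^0(\sE)$ with $\pi(U)=W$ and $s\wedge t=0$ for all $s,t\in U$.

\medskip\noindent
{\bf Case A:} $k\geq 3$.

Take $U=H^0(\sE)$, and suppose that $s\wedge t\in H^0(\om_C^{\otimes(3-k)})$ is nonzero for some $s,t\in U$. If $x\in W$ vanishes on no component, then $x^{k-3}(s\wedge t)\in H^0(\Oh_C)$ is a nonzero constant. So $s\wedge t$ has no zeros and $\sE\cong\Oh_C^{\oplus 2}$. This contradicts $h^0(\sE)\geq g\geq 3$.

\medskip\noindent
{\bf Case B:} $k=2$.

By Proposition~\ref{component}, on some component $\Ga$ there is a retraction $r\colon\sE_{|\Ga}\to\Oh_\Ga$. Let $U$ be the kernel of the induced map $H^0(\sE)\to H^0(\Oh_\Ga)=\Ka$. This map sends $e$ to $1$, so $\pi\colon U\to W$ is an isomorphism. Call its inverse $\sigma$, and set
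$$[x,y]=\sigma(x)\wedge\sigma(y)\in W .$$
Any three sections of a locally free sheaf of rank $2$ satisfy
$$(s\wedge t)\otimes u+(t\wedge u)\otimes s+(u\wedge s)\otimes t=0 ,$$
and applying $\pi$ shows that $[\ ,\ ]$ is a bracket. Its values vanish on $\Ga$, because the elements of $U$ restrict to sections of the invertible sheaf $\ker r$. By Proposition~\ref{bracket} the bracket is zero, so $s\wedge t=0$ for all $s,t\in U$.

\hfill{\em Q.E.D. for Theorem \ref{main}}

\end{document}
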